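\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\Co}{\mathcal C}
\newcommand{\dd}{\mathfrak d}
\newcommand{\nn}{\mathfrak n}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Optimal Bounds for Empirical Spacings of Unfolded Log-Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nearest neighbor spacings of unfolded invariant ensembles and repulsive particle systems with any repulsion exponent $\beta>0$. Their empirical distribution in an interval $I$ is shown to be at Kolmogorov distance of exact order $|I|^{-1/2}$ from its universal limit, with matching upper and lower Gaussian tail bounds. For $\beta=2$, convex fields and bulk intervals, Schubert and Venker had obtained the rate $|I|^{-1/4+\e}$. For invariant ensembles we need neither convexity of the field nor regularity of the equilibrium measure. The interval is arbitrary for analytic fields, and may be the whole spectrum for $C^5$ fields. When the unfolding is estimated from the data, the same upper bound holds for the whole spectrum with no restriction on the sign or size of the additional interaction.
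\end{abstract}
\maketitle

\section{Introduction}

Random matrix laws are usually detected in data through spacings. One observes a single spectrum, rescales it to unit density and compares the histogram of its spacings with a universal curve. To interpret the outcome, one has to know how large a deviation to expect. For $n$ independent observations, the Dvoretzky--Kiefer--Wolfowitz inequality says that the Kolmogorov distance exceeds $t$ with probability at most $2e^{-2nt^2}$. This paper proves an inequality of the same form for spacings of eigenvalues.

For $x_1\le\dots\le x_N$ and an interval $I$, let
\[
\sigma(I,x):=\sum_{x_j,x_{j+1}\in I}\delta_{x_{j+1}-x_j}.
\]
Let $\hat\sigma(I,x)$ be this measure normalized to mass one, or any fixed probability measure if the sum is empty. The points will be the ordered coordinates of a sample from the density
\begin{equation}\label{model}
P_N(x)\ \propto\ \prod_{i<j}|x_i-x_j|^\beta e^{-h(x_i-x_j)}\prod_{j=1}^Ne^{-NQ(x_j)+f(x_j)},\qquad x\in J^N,
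\end{equation}
where $J$ is a closed interval. For $\beta=2$ this includes the unitary invariant ensembles ($h=0$) and the repulsive particle systems of G\"otze and Venker \cite{GV} ($f=0$).

The limit law comes from the circular $\beta$-ensemble seen from one of its points. This is the density proportional to
\begin{equation}\label{circ}
\prod_{0\le i<j<M}\sin^\beta\big(\pi(y_j-y_i)/M\big),\qquad 0=y_0<y_1<\dots<y_{M-1}<M.
\end{equation}
Let $G_{\beta,M}$ be the distribution function of $y_1$ and $G_\beta:=\lim_{M\to\infty}G_{\beta,M}$. The limit is known to exist, and its existence also follows from Section \ref{sec3}. The function $G_2$ is the Gaudin distribution function \cite{KS}.

We first recall what is known about $\hat\sigma$. For the circular unitary ensemble, Katz and Sarnak \cite{KS} bounded the expected Kolmogorov distance by $O(N^{-1/6+\e})$. Soshnikov \cite{Sos} improved the exponent to $-1/2+\e$ and proved that the fluctuations are Gaussian. For invariant ensembles with $\beta=1,2,4$, Schubert \cite{Sch} proved convergence for a vanishing fraction of the spectrum.

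The work closest to ours is that of Schubert and Venker \cite{SV}. They take $\beta=2$ and a convex analytic field $Q$, with $\inf Q''$ large if $h\ne0$, and they unfold the points by the limiting distribution function. For intervals $I$ in the bulk, they prove that the expected distance is $O(|I|^{-1/4+\e})$ if $h$ is zero or negative-definite \cite[Theorem 2.2]{SV}. For other $h$, and for the whole spectrum, they prove convergence without a rate. They point out that simulations \cite{KrS} suggest the rate $|I|^{-1/2}$, possibly with a logarithmic factor. They also leave open whether the unfolding can be estimated from the sample.

For general $\beta$, universality of the law of finitely many gaps, or of the local point process, is proved in \cite{BEY,EY,Shc,BFG}, and by new methods in \cite{BH,CL}. Optimal local laws are given in \cite{BMP}. These works assume a regular equilibrium measure and do not address the size of the Kolmogorov distance for one realization.

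We show that the rate is exactly $|I|^{-1/2}$, with no logarithm, for all $\beta>0$. Edges, several cuts and singular points of the equilibrium measure are allowed.

\section{Statement of Results}

The following assumptions are in force throughout.

\medskip\noindent\textbf{(GA)$_1$}
\begin{enumerate}
\item $\beta>0$, $Q\in C^5(J)$ and $f\in C^2(J)$. If $J$ is unbounded, then $Q(t)/\log|t|\to\infty$ as $|t|\to\infty$, and $f\le C(1+|Q|)$.
\item $h(t)=\int\cos(t\xi)\,d\omega(\xi)$ for a signed measure $\omega$ with $\int(1+\xi^{12})\,d|\omega|<\infty$.
\end{enumerate}

\medskip
A deterministic unfolding requires a unique equilibrium measure $\mu$, that is, a unique probability measure on $J$ minimizing
\[
\int Q\,d\mu+\frac12\iint\big(h(s-t)-\beta\log|s-t|\big)\,d\mu(s)\,d\mu(t).
\]
For this we use a second set of assumptions.

\medskip\noindent\textbf{(GA)$_2$}
\begin{enumerate}
\item Either $\omega\ge0$ (for instance $h=0$), or $\inf Q''>\sup(-h'')$ and $\sup f''<\infty$.
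\item The support $S$ of $\mu$ contains no endpoint of $J$.
\end{enumerate}

\medskip
Under the first alternative in (1) the functional is strictly convex in $\mu$. Under the second it is strictly convex in the quantile function of $\mu$. So $\mu$ is unique. It has compact support and a continuous density $\rho$, see Section \ref{sec4}. Let $F$ be its distribution function, and put
\[
\tilde x_j:=NF(x_j),\qquad \K_N(I):=\sup_{s\ge0}\big|\hat\sigma(I,\tilde x)([0,s])-G_\beta(s)\big|.
\]

\begin{theorem}\label{main}
Assume \textup{(GA)$_1$} and \textup{(GA)$_2$}, and fix $\e>0$. Let $I\subset[0,N]$ be an interval, and suppose that at least one of the following holds:
\begin{itemize}
\item[(a)] $Q$ and $h$ are real analytic;
\item[(b)] $|I|\ge\e N$;
\item[(c)] $\rho(t)\ge\e$ whenever $NF(t)\in I$.
\end{itemize}
There are $c,C>0$, independent of $N$ and $I$, such that for $N\ge C$
\begin{equation}\label{upper}
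P_N\big(\K_N(I)>t\big)\le Ce^{-c|I|t^2},\qquad t>0.
\end{equation}
If $|I|\ge C$, then also
\begin{equation}\label{lower}
P_N\big(\K_N(I)>t\big)\ge ce^{-C|I|t^2},\qquad 0<t\le c.
\end{equation}
\end{theorem}

Integrating \eqref{upper}, and taking $t=|I|^{-1/2}$ in \eqref{lower}, gives the exact rate.

\begin{corollary}
In the setting of Theorem \ref{main}, for $|I|\ge C$,
\[
c|I|^{-1/2}\le\E_N\K_N(I)\le C|I|^{-1/2}.
\]
\end{corollary}

\begin{remark}
\begin{enumerate}
\item Case (a) covers all ensembles of \cite{SV}, with no sign condition on $h$ and with every interval $I$. In case (b), which includes $I=[0,N]$, the support may have infinitely many components.
\item For $t\le1$, the proof also gives \eqref{upper} with $|I|^{-1}\sigma$ in place of $\hat\sigma$.
\item We do not determine the best constants. As in \cite{SV}, hard edges are excluded.
\end{enumerate}
\end{remark}

The second theorem settles the question on empirical unfolding in \cite[Remark 2.3]{SV} for the whole spectrum. It does not use (GA)$_2$, so the equilibrium measure need not be unique. For $b>0$, define the smoothed empirical distribution function and the corresponding unfolded points by
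\[
\hat F(t):=\frac1{2bN}\int_{-b}^b\#\{j:x_j\le t+u\}\,du,\qquad \hat x_j:=N\hat F(x_j).
\]

\begin{theorem}\label{data}
Assume \textup{(GA)$_1$} with $J=\R$, and let $b=N^{-\alpha}$ with $3/8\le\alpha<1/2$. Then for $N\ge C$ and $t>0$,
\[
P_N\Big(\sup_{s\ge0}\big|\hat\sigma([0,N],\hat x)([0,s])-G_\beta(s)\big|>t\Big)\le Ce^{-cNt^2}.
\]
\end{theorem}

Both theorems rest on a general statement about a block of $n$ particles, where $n$ is a multiple of $3$. For $0=y_0<y_1<\dots<y_n$ write
\[
g_i:=y_i-y_{i-1},\qquad \|y\|:=\max_i|y_i-i|,\qquad \Co:=\{i:n/3<i\le2n/3\}.
\]
Fix $C_0\ge1$. A probability density $p$ on such vectors, extended by zero to $\R^n$, is called \emph{$K$-regular} if it has the following properties.
\begin{itemize}
\item[(R1)] $p/\prod_{i=1}^ng_i^\beta$ is log-concave.
\item[(R2)] $\P_p(\|y\|\le K/2)\ge1/2$.
\item[(R3)] For $n/4\le i\le3n/4$, the weak derivative $\partial_ip$ lies in $L^1(\R^n)$, and
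\[
\frac{\partial_ip}p=\beta\sum_{1\le j\le n,\,j\ne i}\Big(\frac1{y_i-y_j}-\frac1{i-j}\Big)+b_i,\qquad \E_p\big[b_i^2;\|y\|\le K\big]\le\frac{C_0K^2}{n^2}.
\]
\end{itemize}

\begin{theorem}\label{general}
Let $1\le D\le n$, and let $p$ be $K$-regular with $\log^2n\le K\le C_0\sqrt D\log^2n$. Then, with $C$ depending only on $\beta$ and $C_0$,
\[
\P_p\Big(\sup_s\big|\#\{i\in\Co:g_i\le s\}-\tfrac n3G_\beta(s)\big|>C\sqrt{Dn}\Big)\le e^{-D}.
\]
\end{theorem}

Several ideas in the proofs come from earlier work. Conditioning on the particles outside a block, and deriving gap universality from regularity theory, goes back to \cite{BEY,EY}. Convexity of the energy in the gaps was exploited by Erbar, Huesmann and Lebl\'e \cite{EHL}, Assiotis \cite{Ass} and Johnston \cite{Joh}; Lemma \ref{transport} is a triangular version of their estimates. The iteration in Proposition \ref{compare} is a form of Widman's hole filling, related to the self-improvement in \cite{KMS}. Moving one particle and applying the maximum principle is the method of Ameur \cite{Ame} for planar gases. Thoma \cite{Tho} iterates particle moves to obtain Gaussian tails. The Gaussian linearization of $h$ is from \cite{GV}.

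Section \ref{sec3} proves Theorem \ref{general}. Section \ref{sec4} establishes rigidity at all scales, and Sections \ref{sec5} and \ref{sec6} prove Theorems \ref{main} and \ref{data}.

\section{Comparison with the Circular Ensemble -- Proof of Theorem \ref{general}}\label{sec3}

Constants $c,C$ may change from line to line, and $\asymp$ denotes bounds in both directions. We write $H$ for relative entropy and identify distribution functions with measures. We may assume that $n$ is large.

We use the following standard facts, see \cite{BL}, \cite[Section 5]{LV} and \cite[Section 2]{Joh}.
\begin{itemize}
\item Marginals of log-concave functions are log-concave (Pr\'ekopa).
\item A density $e^{-W}$ with $\nabla^2W>0$ on a convex set satisfies the Brascamp--Lieb inequality $\operatorname{Var}\phi\le\E\langle\nabla\phi,(\nabla^2W)^{-1}\nabla\phi\rangle$.
\item A log-concave real variable $X$ satisfies $\P(|X|>t\|X\|_2)\le e^{1-t}$. If $X\ge0$ and $\E X=1$, then $\E X^2\le2$ and $\P(X\le t)\le2t$.
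\end{itemize}

\subsection{The triangular coupling}
Let $U_1,\dots,U_n$ be independent and uniform on $(0,1)$. Given a density $p$, let $y_i$ be the $U_i$-quantile of the conditional density $p_i(\cdot\mid y_1,\dots,y_{i-1})$. This Knothe--Rosenblatt construction couples all densities at once. For a second density $\bar p$, with sample $\bar y$ and gaps $\bar g_i$, set
\[
\tau_i:=\frac{p_i(y_i\mid y_{<i})}{\bar p_i(\bar y_i\mid\bar y_{<i})},\qquad
\delta_i:=\min\Big\{1,\Big|\log\frac{\bar g_i}{g_i}\Big|+|\log\tau_i|\Big\},\qquad
\dd(p,\bar p)^2:=\sum_{i\in\Co}\E\delta_i^2.
\]
By Minkowski's inequality, $\dd$ satisfies the triangle inequality.

\begin{lemma}\label{transport}
If $p$ satisfies \textup{(R1)}, then for every $\bar p$
\[
\E\sum_{i=1}^n\Big[\log\cosh\big(\tfrac12\log\tau_i\big)+\beta\log\cosh\big(\tfrac12\log(\bar g_i/g_i)\big)\Big]\le\tfrac12H(\bar p\mid p).
\]
In particular, $\dd(p,\bar p)^2\le CH(\bar p\mid p)$.
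\end{lemma}

\begin{proof}
The map $U\mapsto z=(y+\bar y)/2$ is triangular and increasing in each diagonal variable. Almost everywhere, $\partial z_i/\partial U_i=(1+\tau_i)/(2p_i(y_i\mid y_{<i}))$. Changing variables one coordinate at a time gives
\[
\E\Big[\frac{p(z)}{p(y)}\prod_i\frac{1+\tau_i}2\Big]\le1.
\]
By (R1), $p(z)\ge\sqrt{p(y)p(\bar y)}\prod_i\cosh^\beta(\frac12\log(\bar g_i/g_i))$. Also $\prod_i\tau_i=p(y)/\bar p(\bar y)$. Hence
\[
\E\Big[\sqrt{p(\bar y)/\bar p(\bar y)}\,\prod_i\cosh(\tfrac12\log\tau_i)\cosh^\beta\big(\tfrac12\log(\bar g_i/g_i)\big)\Big]\le1,
\]
and Jensen's inequality finishes the proof.
\end{proof}

\subsection{The distance between regular densities}
The next estimate is the core of the argument. The small factor $(K/n)^\gamma$ will absorb all logarithms.

\begin{proposition}\label{compare}
There is $\gamma>0$ such that any two $K$-regular densities with $1\le K\le n/4000$ satisfy
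\[
\dd(p,\bar p)^2\le C\big(1+K^2(K/n)^\gamma\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: truncation.} The function $\vartheta(y)=\min\{1,(2-2\|y\|/K)_+\}$ is log-concave, and $\sum_i|\partial_i\vartheta|\le2/K$ almost everywhere. Replace $p$ by $\vartheta p/\int\vartheta p$, which is at most $2p$ by (R2). Do the same for $\bar p$. By Lemma \ref{transport}, this changes $\dd$ by at most $C$.

Now $\|y\|,\|\bar y\|\le K$ almost surely. The score $s_i=\partial_ip/p$ has the form in (R3) with an extra term $e_i=\partial_i\vartheta/\vartheta$, and
\begin{equation}\label{be}
\E b_i^2\le CK^2/n^2,\qquad \sum_i\E|e_i|\le4/K.
\end{equation}
The same holds for $\bar s_i,\bar b_i,\bar e_i$. Put $u_i=\bar y_i-y_i$ and
\[
r_{ij}=\frac{\bar y_i-\bar y_j}{y_i-y_j}\quad(i\ne j),\qquad r_{ii}=\tau_i,\qquad \epsilon_{ij}=\E\big(r_{ij}+r_{ij}^{-1}-2\big)\ge\E\log^2r_{ij}.
\]
For $|i-j|\ge10K$ we have
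\begin{equation}\label{far}
\epsilon_{ij}\asymp\frac{\E(u_i-u_j)^2}{(i-j)^2}\le\frac{CK^2}{(i-j)^2}.
\end{equation}

\emph{Step 2: a local energy inequality.} Let $L$ and $a$ be integers with $10K\le L\le n/200$ and $\dist(a,\Co)\le5L$. The index set $\mathcal B=\{i:|i-a|\le3L\}$ and the index $a-4L$ lie in $[n/4,3n/4]$. Choose $\chi:\R\to[0,1]$ with Lipschitz constant $5/L$, equal to $1$ for $|t-a|\le1.4L$ and to $0$ for $|t-a|\ge1.6L$. Let $\Theta'=\chi^2$. For $i\in\mathcal B$ define
\[
v=u_{a-4L},\qquad w_i=u_i-v,\qquad \xi_i=\Theta(\bar y_i-v)-\Theta(y_i).
\]
Then $|\xi_i|\le|w_i|\le4K$, and $\xi_i=0$ unless $|i-a|\le2L$.

Condition on $U_1,\dots,U_{i-1}$, which fixes $v$. The conditional densities of $y_i$ and $\bar y_i$ are log-concave and belong to $W^{1,1}(\R)$. Thus $y_i\mapsto\bar y_i$ is a $C^1$ bijection, with derivative $\tau_i$, between the intervals where they are positive. We integrate by parts, once in $y_i$ and once in $\bar y_i$. There are no boundary terms, so
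\[
\E\xi_is_i=-\E\big[\chi^2(\bar y_i-v)\tau_i-\chi^2(y_i)\big],\qquad
\E\xi_i\bar s_i=-\E\big[\chi^2(\bar y_i-v)-\chi^2(y_i)/\tau_i\big].
\]

For $i,j\in\mathcal B$, let $\alpha_{ij}$ be the average of $\chi^2$ between $y_i$ and $y_j$. Let $\bar\alpha_{ij}$ be its average between $\bar y_i-v$ and $\bar y_j-v$. For $i=j$ these are point values. Put
\[
W_{ij}=\bar\alpha_{ij}(r_{ij}-1)+\alpha_{ij}(r_{ij}^{-1}-1),\qquad D_{ij}=\frac1{y_i-y_j}-\frac1{\bar y_i-\bar y_j}.
\]
The two identities above give $\E\xi_i(s_i-\bar s_i)=-\E W_{ii}$. For $i\ne j$, direct computation gives $(\xi_i-\xi_j)D_{ij}=W_{ij}$. Summing over $i$ yields
\begin{equation}\label{identity}
\E\Big[\sum_{i\in\mathcal B}W_{ii}+\beta\sum_{i<j\in\mathcal B}W_{ij}\Big]
=-\E\sum_{i\in\mathcal B}\xi_i\Big[\beta\sum_{j\notin\mathcal B}D_{ij}+b_i-\bar b_i+e_i-\bar e_i\Big].
\end{equation}

If $|i-a|,|j-a|\le L$, then $\alpha_{ij}=\bar\alpha_{ij}=1$ and $\E W_{ij}=\epsilon_{ij}$. For all other pairs, the arithmetic-geometric mean inequality and Minkowski's inequality give
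\[
W_{ij}\ge-\big(\sqrt{\bar\alpha_{ij}}-\sqrt{\alpha_{ij}}\big)^2\ge-CL^{-2}(w_i^2+w_j^2).
\]
Only pairs with $|i-j|\ge L$ contribute to the right-hand side of \eqref{identity}. For these,
\[
|\xi_iD_{ij}|\le C|w_i|\frac{|u_i-u_j|}{(i-j)^2}\le\frac{Cw_i^2}{L^{1/2}|i-j|^{3/2}}+C\Big(\frac L{|i-j|}\Big)^{1/2}\frac{(u_i-u_j)^2}{(i-j)^2}.
\]
Moreover $|\xi_ib_i|\le w_i^2/L+Lb_i^2$, and $\E w_i^2\le CL^2\epsilon_{i,a-4L}$ by \eqref{far}. Altogether,
\begin{multline}\label{cacc}
\sum_{|i-a|,|j-a|\le L}\epsilon_{ij}\le C\sum_{i\in\mathcal B}\Big[L\epsilon_{i,a-4L}+\sum_{j:|i-j|\ge L}\Big(\frac L{|i-j|}\Big)^{1/2}\epsilon_{ij}\\
+\frac{LK^2}{n^2}+K\E\big(|e_i|+|\bar e_i|\big)\Big].
\end{multline}

\emph{Step 3: iteration over scales.} Let $L_k=2^k\lceil10K\rceil$, and let $k_*$ be maximal with $L_{k_*}\le n/200$. Define
\[
A_k=\sum_{i:\,\dist(i,\Co)\le4L_k}\ \sum_{j:\,|i-j|<L_k}\epsilon_{ij}.
\]
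Sum \eqref{cacc} with $L=L_k$ over all permitted $a$, and divide by $L_k$. Each pair in $A_k$ occurs at least $L_k$ times on the left. With \eqref{be} we obtain
\[
A_k\le C\sum_{\dist(i,\Co)\le4L_{k+1}}\ \sum_{|i-j|\ge L_k}\Big(\frac{L_k}{|i-j|}\Big)^{1/2}\epsilon_{ij}+\frac{CK^2L_k}n+C.
\]
In particular, $A_{k_*}\le CK^2$ by \eqref{far}. For $k\le l<k_*$, the pairs on the right with $L_l\le|i-j|<L_{l+1}$ are counted in $A_{l+1}$ but not in $A_l$. The more distant pairs are bounded by \eqref{far}. Hence
\[
A_k\le C\sum_{l=k}^{k_*-1}2^{-(l-k)/2}(A_{l+1}-A_l)+CK^22^{-(k_*-k)/2}+C.
\]
For $0<\gamma\le1/4$, let $\mathcal A=\sum_{k\le k_*}2^{-\gamma k}A_k$. Multiply the last inequality by $2^{-\gamma k}$, sum over $k$, and then sum by parts in $l$. This gives
\[
\mathcal A\le C(2^\gamma-1)\mathcal A+CK^22^{-\gamma k_*}+C/\gamma,
\]
with $C$ independent of $\gamma$. For small $\gamma$, the first term on the right can be absorbed on the left. Since $\dd(p,\bar p)^2\le2A_0\le2\mathcal A$ and $2^{-k_*}\asymp K/n$, the proposition follows.
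\end{proof}

\subsection{The circular ensemble}
For $M\ge2n$, let $p^M$ be the density of $(y_1,\dots,y_n)$ under \eqref{circ}. Let $\pi_i$ be the conditional density of $\log g_i$ given $y_1,\dots,y_{i-1}$.

\begin{lemma}\label{reference}
The density $p^M$ is $K$-regular for every $K\ge\log^2n$. For $i\in\Co$, the function $\pi_i$ is almost surely absolutely continuous, and $\E\int|\pi_i'/\pi_i|^4\pi_i\le C$.
\end{lemma}

\begin{proof}
The function $\log\sin(\pi t/M)-\log t$ is concave on $(0,M)$, so Pr\'ekopa's theorem gives (R1). Extend the configuration by $y_{j+M}=y_j+M$. The gaps are then stationary with mean one, and $\E(y_j-y_i)^2\le2(j-i)^2$.

Let $W$ be minus the logarithm of \eqref{circ}. Then $\langle v,\nabla^2Wv\rangle\ge\beta\sum_{i<j}(v_j-v_i)^2/(y_j-y_i)^2$, where $v_0=0$. Suppose that $v_k=\sum_{i<j}\theta_{ij}(v_j-v_i)$ for all $v$. The Brascamp--Lieb and Cauchy--Schwarz inequalities then give $\operatorname{Var}y_k\le C\sum\theta_{ij}^2(j-i)^2$.

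To choose $\theta$, split $\{0,\dots,k\}$ into $O(\log2k)$ consecutive blocks. Let the first be $\{0\}$ and the last $\{k\}$, and let neighboring blocks have comparable sizes. Write $v_k$ as the telescoping sum of the differences of block averages. Each difference contributes $O(1)$, so
\begin{equation}\label{var}
\operatorname{Var}y_k\le C\log2k.
\end{equation}
By periodicity this holds for all $k\ge1$. Log-concavity and a union bound now give (R2).

Fix $k_0$ with $\beta k_0>16$. Apply Lemma \ref{transport} to the law of $(y_1,\dots,y_{k_0})$ and to this law conditioned on $y_{k_0}\le t$. Since $\E\log g_i\ge-C$, we get $\P(y_{k_0}\le t)\le(Ct)^{\beta k_0}$. Hence $\E y_{k_0}^{-16}\le C$. By stationarity and convexity, $\E(k/y_k)^{16}\le C$ for all $k\ge k_0$. Together with \eqref{var}, this shows that
\begin{equation}\label{terms}
\Big\|\frac1{y_i-y_j}-\frac1{i-j}\Big\|_{L^8}\le\frac{C\sqrt{\log2|i-j|}}{(i-j)^2},\qquad|i-j|\ge k_0.
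\end{equation}
The density \eqref{circ} belongs to $W^{1,1}(\R^{M-1})$. By the partial fraction expansion of the cotangent,
\[
-\partial_iW=\beta\sum_{j\in\mathbb Z\setminus\{i\}}\Big(\frac1{y_i-y_j}-\frac1{i-j}\Big).
\]
Thus $b_i$ is the conditional expectation of the terms with $j\notin[1,n]$. By \eqref{terms}, $\E b_i^2\le Cn^{-2}\log n$, which proves (R3).

For the last claim, consider the piecewise linear tent function supported on $[y_{i-1},y_{i+k_0}]$ with peak $g_i$ at $y_i$. Let $\xi_j$ be its value at $y_j$. The vector field $\xi$ leaves $y_{<i}$ fixed, and $\xi\cdot\nabla\log g_i=1$. Integration by parts against test functions of $(y_{<i},\log g_i)$ shows that $\pi_i$ is weakly differentiable, with
\[
(\pi_i'/\pi_i)(\log g_i)=\E\big[\operatorname{div}\xi-\xi\cdot\nabla W\mid y_1,\dots,y_i\big].
\]
The slopes of the tent are bounded by $\lambda=1+g_i/(y_{i+k_0}-y_i)$, and $|\operatorname{div}\xi|\le C\lambda$. In $\xi\cdot\nabla W$, the pairs within $[i-k_0,i+2k_0]$ combine into difference quotients of the tent. They contribute at most $C(\lambda+g_i)$. By \eqref{terms}, the other pairs contribute at most $g_i$ times a variable bounded in $L^8$. All these terms are bounded in $L^4$.
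\end{proof}

In particular $\E\sup\pi_i\le C$, and therefore
\begin{equation}\label{loglip}
|G_{\beta,M}(s)-G_{\beta,M}(s')|\le C|\log(s/s')|.
\end{equation}

\subsection{From the coupling to the Kolmogorov distance}
\begin{proof}[Proof of Theorem \ref{general}]
Write $G=G_{\beta,M}$ and $\Phi(A)=\frac3n\#\{i\in\Co:g_i\in A\}$. Couple $p^M$ with an arbitrary density $\bar p$. Let $z=\log g_i$ and $\bar z=\log\bar g_i$, and let $\bar\pi_i$ be the conditional density of $\bar z$.

Put $\phi=\pi_i^{1/4}$ and $\kappa_i=1+4\mathcal M\phi'(z)/\phi(z)$, where $\mathcal M$ is the uncentered Hardy--Littlewood maximal operator. The maximal inequality in $L^4$ and Lemma \ref{reference} give $\E\kappa_i^4\le C$. We have
\[
\phi(\bar z)\ge\phi(z)-|\bar z-z|\,\mathcal M\phi'(z),\qquad
\frac{\pi_i(\bar z)}{\bar\pi_i(\bar z)}=\frac{\pi_i(\bar z)}{\pi_i(z)}\,\tau_i\,e^{z-\bar z}.
\]
It follows that $(1-\pi_i(\bar z)/\bar\pi_i(\bar z))_+\le\kappa_i\delta_i$. So for every Borel set $A$,
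\[
\P(\bar g_i\in A)-G(A)\le\E\big[1_A(\bar g_i)\kappa_i\delta_i\big].
\]
Summing over $i\in\Co$ and using H\"older's inequality, we get
\begin{equation}\label{onesided}
\E_{\bar p}\Phi(A)-G(A)\le Cn^{-1/2}\,\dd(p^M,\bar p)\,\big(\E_{\bar p}\Phi(A)\big)^{1/4}.
\end{equation}

Now let $p$ be as in the theorem. Since $K/n\le C_0n^{-1/2}\log^2n$, Proposition \ref{compare} gives
\begin{equation}\label{dD}
\dd(p^M,p)^2\le CD.
\end{equation}
Let $D'\ge D$, and let $\bar p$ be $p$ conditioned on an event of probability at least $e^{-D'}$. By Lemma \ref{transport} and \eqref{dD}, $\dd(p^M,\bar p)^2\le CD'$. Solving \eqref{onesided} shows that $\E_{\bar p}\Phi(A)-G(A)$ is at most
\[
\eta:=C\big((D'/n)^{1/2}G(A)^{1/4}+(D'/n)^{2/3}\big).
\]
Therefore the event $\{\Phi(A)-G(A)>\eta\}$ has $p$-probability less than $e^{-D'}$.

For each $k\ge1$, divide $(0,\infty)$ into $2^k$ intervals of equal $G$-measure, and apply this bound with $D'=D+2k$. Put $\eta_0=\sqrt{D/n}$. With probability at least $1-e^{-D}$, all these intervals satisfy
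\[
\Phi(A)-G(A)\le C\big(\eta_0\sqrt k\,2^{-k/4}+\eta_0^{4/3}k^{2/3}\big).
\]
Choose $k_1\ge1$ with $2^{-k_1}\asymp\eta_0$. Each of the sets $(0,s]$ and $(s,\infty)$ is covered by at most two intervals from each level $k\le k_1$, with excess measure at most $2^{-k_1}$. Summing over the levels gives $\Phi-G\le C\eta_0$ on both sets. The sets are complementary, so $\sup_s|\Phi((0,s])-G(s)|\le C\eta_0$.

Taking $p=p^{M'}$ and $D=1$ shows that $\sup|G_{\beta,M}-G_{\beta,M'}|\le Cn^{-1/2}$ for all $M,M'\ge2n$. Hence $G_\beta$ exists, satisfies \eqref{loglip}, and may replace $G$ above.
\end{proof}

\section{Rigidity at All Scales}\label{sec4}

In this section and the next we assume (GA)$_2$, and $N$ is large. We write $\la t=2+|t|$.

\subsection{The equilibrium measure}
The measure $\mu$ is the equilibrium measure of the field $V=Q+h*\mu$. By the Euler--Lagrange conditions \cite[Theorem I.1.3]{ST}, there is a constant $c_V$ such that
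\[
\zeta(t):=V(t)/\beta-\int\log|t-u|\,d\mu(u)-c_V
\]
is nonnegative on $J$ and vanishes on $S$. Since $\zeta\ge Q/\beta-C\log\la t$, we have
\begin{equation}\label{confine}
\beta N\zeta-f\ge\tfrac\beta2N\zeta-C\quad\text{on }J.
\end{equation}
Fix a compact interval $J_0\subset J$ with $S$ in its interior. On $J_0$ we have the formula of \cite{DKM},
\begin{equation}\label{q}
\pi^2\rho^2=q_+,\quad(\zeta')^2=q_-,\qquad q(t):=\frac2\beta\int\frac{V'(t)-V'(u)}{t-u}\,d\mu(u)-\frac{V'(t)^2}{\beta^2}.
\end{equation}
To recall its proof, let $\mathsf s(z)=\int d\mu(u)/(z-u)$. Stationarity of the energy along the vector field $1/(z-u)$ gives $\mathsf s(z)^2=\frac2\beta\int V'(u)(z-u)^{-1}d\mu(u)$. So $(\mathsf s(t+i\eta)-V'(t)/\beta)^2$ is bounded and tends to $-q(t)$ as $\eta\downarrow0$. This gives \eqref{q}.

Note that $q\in C^3(J_0)$. In case (a) of Theorem \ref{main}, $q$ is analytic and has a finite set $\Sigma$ of zeros in $J_0$. We then choose an integer $d\ge3$ bounding their orders. In all other cases we take $d=3$. Where $q>0$, define the length scale $\ell$ by
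\[
\ell(t)^{-1}:=A\max\Big\{q(t)^{-1/d},\ \max_{1\le j<d}\big|q^{(j)}(t)/q(t)\big|^{1/j}\Big\},
\]
with a large constant $A$.

\begin{lemma}\label{scale}
Let $\rho(E)>0$.
\begin{enumerate}
\item We have $c\rho(E)^2\le\ell(E)\le C\rho(E)^{2/d}$. For $|t-E|\le\ell(E)$, we have $\rho(t)\asymp\rho(E)$, $\ell(t)\asymp\ell(E)$ and $|\rho^{(j)}(t)|\le C\rho(E)\ell(E)^{-j}$ for $j=1,2$.
\item For $t\in J_0$, $\rho(t)+|\zeta'(t)|\le C\rho(E)\la{(t-E)/\ell(E)}^d$.
\item In case \textup{(a)}, $\ell\asymp\dist(\cdot,\Sigma)$.
\item If $d=3$, then $\int_{\{\rho>0\}}\rho\,\ell^{-4/3}\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from \eqref{q} and Taylor's formula at $E$. Part (3) follows by factoring $q$ at each zero.

For (4), it suffices to bound the integral of $|q'|^{4/3}q^{-5/6}+|q''|^{2/3}q^{-1/6}$ over $\{q>0\}$. We use a stopping argument of Fefferman--Phong type. Bisect $J_0$ repeatedly. Stop at $[t_0,t_0+w]$ as soon as $\tilde q(s)=w^{-3}q(t_0+ws)$ has $C^2[0,1]$ norm above a large constant. The stopped intervals cover $\{q\ne0\}$.

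On a stopped interval, $\tilde q$ is bounded in $C^3$. Since $|\tilde q'''|\le\|q'''\|_\infty$, Taylor's formula gives $|\tilde q|+|\tilde q'|+|\tilde q''|\ge3$ throughout $[0,1]$. So $[0,1]$ splits into $O(1)$ intervals, on each of which one of these three terms stays above $1/2$. If it is $|\tilde q|$, the integrand for $\tilde q$ is bounded. Otherwise $\tilde q$ has at most two monotone pieces there, and $|\{|\tilde q|\le\eta\}|\le C\sqrt\eta$. Then $|\tilde q'|\tilde q^{-5/6}$ and $\tilde q^{-1/6}$ have bounded integrals. After scaling back, the stopped interval contributes at most $Cw^{7/6}\le Cw$. Summing proves (4).
\end{proof}

A \emph{window} is an interval $[E-r,E+r]$ with $\rho(E)>0$ and $0<r\le\ell(E)$. Its \emph{size} is $m=N\rho(E)r$, which we always assume to be large. The \emph{macroscopic window} has its center at a maximum of $\rho$ and $r=\ell(E)$, so that $r\asymp1$ and $m\asymp N$.

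Let $\nu=\sum_j\delta_{x_j}-N\mu$, and define
\begin{align*}
\Lambda&:=\sup\Big\{\int\phi\,d\nu:\|\phi\|_{C^2(\R)}\le1\Big\},\\
Z&:=\sup\big\{R^{-1/2}|\nu(\mathcal I)|:R\ge1,\ \mathcal I\subset[E-Rr,E+Rr]\text{ an interval}\big\}.
\end{align*}

\begin{proposition}\label{rigid}
For every window and all $1\le D\le m^{3/2}$,
\[
P_N\big(Z>C\sqrt D\log^2m\big)\le2e^{-D}.
\]
\end{proposition}

Since $\nu(\R)=0$ and $\nu\ge0$ off $S$, the macroscopic window gives in particular
\begin{equation}\label{global}
P_N\Big(\sup_{\mathcal I\subset\R\text{ interval}}|\nu(\mathcal I)|>C\sqrt D\log^2N\Big)\le2e^{-D},\qquad1\le D\le N.
\end{equation}

\subsection{Moving one particle}
Until the end of this section the particles are unordered. We use coordinates in which the window is $[-1,1]$; only $\Lambda$ and $h$ still refer to the original coordinates. In the new coordinates the density of $N\mu$ is comparable to $m$ on $[-1,1]$. Both this density and $N|\zeta'|$ are at most $Cm\la t^d$ on $J_0$.

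Let $x^{i\to t}$ be the configuration with $x_i$ replaced by $t$, and put
\[
Y(x):=\sum_i\la{x_i}^{-2}\int_J\frac{P_N(x^{i\to t})}{P_N(x)}\la t^{-d-2}\,dt,\qquad X(x):=\sum_i\la{x_i}^{-d-2}.
\]
A dyadic decomposition gives $X\le C(m+Z)$. Suppose that $0\le\Phi_1(x)\le\Phi_2(x^{i\to t})$ for all $x,i,t$. Exchanging the integration variables $x_i$ and $t$ shows that
\begin{equation}\label{balance}
\E_N[Y\Phi_1]\le\E_N[X\Phi_2].
\end{equation}

Set $\Gamma=\log(m+Y)$. Let $B=1$ if $h=0$, and $B=1+\Lambda/\log(2+1/r)$ otherwise. Finally, let $\psi(z)=\int\log|z-u|\,d\nu(u)$.

\begin{lemma}\label{potential}
Suppose that $P_N(x)>0$ and $B\le c_0m$, where $c_0$ is a small constant. Then there is a number $\psi_*$ such that
\begin{equation}\label{psi}
|\psi(z)-\psi_*|\le C(\Gamma+B\log\la z)+\log^+\frac1{|\operatorname{Im}z|},\qquad z\notin\R.
\end{equation}
Moreover,
\begin{equation}\label{conseq}
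N\zeta(x_i)\le C(\Gamma+B\log\la{x_i})\ \text{ for all }i,\qquad Z\le C(\Gamma+B)\log m.
\end{equation}
For the macroscopic window we also have $\Lambda\le C(\Gamma+B)$.
\end{lemma}

\begin{proof}
Let $\psi_i(z)=\psi(z)-\log|z-x_i|$. Between the points with window coordinates $0$ and $t$, the function $h*\nu$ changes by at most $C\Lambda\min(1,r|t|)$. For $h\ne0$ this is at most $CB\log\la t$. With \eqref{confine}, we find for $t\in J_0$ that
\begin{equation}\label{ratio}
\frac1\beta\log\frac{P_N(x^{i\to t})}{P_N(x)}\ge\psi_i(t)-\psi_i(x_i)-N\zeta(t)+\tfrac N2\zeta(x_i)-CB\log\big(\la t\la{x_i}\big).
\end{equation}

For real $t$, put $\eta(t)=(m\la t^d)^{-2}$. The part of $N\mu$ within distance $2\eta(t)$ of $t$ has bounded potential on the disc $|z-t|\le\eta(t)$. On this disc, $e^\psi$ and $e^{\psi_i}$ are therefore comparable to moduli of analytic functions. The Schwarz lemma gives, for $\phi\in\{\psi,\psi_i\}$ and $L\ge0$,
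\begin{equation}\label{schwarz}
\phi\le\phi(t)+L\text{ on }|z-t|=\eta(t)\ \Longrightarrow\ \phi\ge\phi(t)-C\text{ on }|z-t|\le c\eta(t)e^{-L}.
\end{equation}

\emph{Upper bound.} Let $U(z)=2+\frac12\int_{-1}^1\log|z-u|\,du$, so that $U\asymp\log\la z$. With a constant $A_1\ge1$ to be chosen, define $\psi_*=\max_{\mathbb C}(\psi-A_1BU)$. This gives the upper bound in \eqref{psi}. The function being maximized is subharmonic off $S$ and tends to $-\infty$ at infinity. So the maximum is attained at some $t_*\in S$.

\emph{Lower bound.} By \eqref{schwarz}, $\psi\ge\psi(t_*)-C$ on an interval of length $c\eta(t_*)e^{-CA_1B}$ around $t_*$. On this interval $N\zeta\le C$ and $\psi_i\ge\psi(t_*)-C-\log(\la{t_*}\la{x_i})$. Keep only this interval in the $i$-th term of $Y$. By \eqref{ratio},
\[
\psi_i(x_i)-\tfrac N2\zeta(x_i)\ge\psi(t_*)-C\Gamma-CA_1B-CB\log\big(\la{t_*}\la{x_i}\big),
\]
with $C$ independent of $A_1$. Since $\psi(t_*)=\psi_*+A_1BU(t_*)$, a large $A_1$ compensates the term $CB\log\la{t_*}$. Thus
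\[
\psi_i(x_i)\ge\psi_*+\tfrac N2\zeta(x_i)-L_i,\qquad L_i:=C(\Gamma+B\log\la{x_i}).
\]
On the circle $|z-x_i|=\eta(x_i)$, the upper bound gives $\psi_i\le\psi_*+L_i$. By the maximum modulus principle, $\psi_i(x_i)\le\psi_*+L_i+C$. This proves the bound on $N\zeta(x_i)$.

Let $0<\epsilon\le1$. By \eqref{schwarz} for $\psi_i$, we have $\psi\ge\psi_*-CL_i+\log\epsilon$ on the circle $|z-x_i|=\epsilon e^{-CL_i}$. Hence, for a large constant $A_2$,
\[
\psi+A_2BU\ge\psi_*-C\Gamma+\log\epsilon
\]
on all these circles. Because $B\le c_0m$, the left-hand side is superharmonic outside the circles, and it tends to $+\infty$ at infinity. So the inequality holds everywhere outside them. Taking $\epsilon=\min(1,|\operatorname{Im}z|)$ completes the proof of \eqref{psi}.

\emph{Counting.} For $\phi\in C^2_c(\mathbb C)$, Green's formula reads
\[
\int\phi\,d\nu=\frac1{2\pi}\int_{\mathbb C}(\psi-\psi_*)\Delta\phi.
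\]
Let $R\ge1$ and $\eta=1/(mR^d)$. Let $\theta$ be a smooth nondecreasing function that rises from $0$ to $1$ on $[-1,1]$. Let $\chi$ be a smooth cutoff equal to one on $|z|\le3$. For $|s|,|t|\le R+\eta$, take
\[
\phi(u+iv)=\chi\Big(\frac{u+iv}R\Big)\Big[\theta\Big(\frac{u-s}{\sqrt{v^2+\eta^2}}\Big)-\theta\Big(\frac{u-t}{\sqrt{v^2+\eta^2}}\Big)\Big].
\]
Then $|\Delta\phi(z)|\le C(|z-s|+\eta)^{-2}+C(|z-t|+\eta)^{-2}$. By \eqref{psi}, $|\int\phi\,d\nu|\le C(\Gamma+B\log2R)\log(mR)$. The indicator of any interval in $[-R,R]$ lies between two such functions, and their $N\mu$-integrals differ by $O(1)$. This bounds $Z$.

For $\Lambda$, let $\chi_S$ be a smooth cutoff equal to one on $S$, and let $\|\phi\|_{C^2(\R)}\le1$. Then $|\int\phi(1-\chi_S)\,d\nu|\le-\int\chi_S\,d\nu$. It remains to apply Green's formula to $\phi(u)\chi_S(u)\chi(v)$ and to $\chi_S(u)\chi(v)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
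Moving one particle changes $Z$ by at most $1$ and $\Lambda$ by at most $2$. We first show that
\begin{equation}\label{Lambda}
P_N(\Lambda\ge k)\le e^{-ck^2},\qquad k\ge C\log N.
\end{equation}

Suppose first that $h=0$, and use the macroscopic window. By Lemma \ref{potential}, $Y\ge e^{ck}-m$ on $\{\Lambda\ge k\}$. Since $X\le N$, \eqref{balance} gives $P_N(\Lambda\ge k)\le e^{-ck/2}P_N(\Lambda\ge k-2)$ for $k\ge C\log N$. Iterating from $k$ down to $k/2$ proves \eqref{Lambda}.

For general $h$, let $P^0$ be the ensemble with fields $V,f$ and no additional interaction. It has the same equilibrium measure $\mu$, and $P_N\propto e^{\mathcal U}P^0$ with $\mathcal U=-\frac12\iint h(s-t)\,d\nu(s)\,d\nu(t)$. In the original coordinates, $|\mathcal U|\le C\Lambda^2$ and $|\nabla\mathcal U|^2\le CN\Lambda^2$. By the case just treated, $\E^0\Lambda^2\le C\log^2N$.

If $\omega\ge0$, then $\mathcal U\le0$. Jensen's inequality gives $P_N\le e^{C\log^2N}P^0$, and \eqref{Lambda} follows.

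Under the other alternative of (GA)$_2$, the Hessian of $-\log P_N$ is at least $cN$ on ordered configurations. The logarithmic Sobolev inequality \cite{BL} gives
\[
H(P^0\mid P_N)\le CN^{-1}\E^0|\nabla\mathcal U|^2\le C\log^2N.
\]
As $\Lambda$ is $\sqrt N$-Lipschitz, Herbst's argument gives $\E_Ne^{\theta(\Lambda-\E_N\Lambda)}\le e^{C\theta^2}$ for all real $\theta$. The entropy inequality then yields $\E_N\Lambda\le\E^0\Lambda+C\sqrt{H(P^0\mid P_N)}\le C\log N$. Again \eqref{Lambda} follows.

Now take an arbitrary window. Choose $\Lambda_0=C(\log N+\sqrt D)$ so that $P_N(\Lambda>\Lambda_0)\le e^{-D}$. Let $k=C_1(\log m+\sqrt D)\log m$ with $C_1$ large, and consider the events
\[
\Omega_j=\{Z\ge k-j,\ \Lambda\le\Lambda_0+2j\},\qquad0\le j\le\lceil\sqrt D\rceil.
\]
Lemma \ref{scale}(1) gives $\log N\le C\log m\,\log(2+1/r)$. So on $\Omega_j$ we have
\begin{equation}\label{B}
B\le C(\log m+\sqrt D)\le c_0m.
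\end{equation}
By \eqref{conseq}, $\Gamma\ge cZ/\log m$ on $\Omega_j$. Hence $Y/(m+Z)\ge e^{cC_1\sqrt D}$ there. Apply \eqref{balance} with $\Phi_1=1_{\Omega_j}/(m+Z)$ and $\Phi_2=2\cdot1_{\Omega_{j+1}}/(m+Z)$. For large $C_1$ this gives $P_N(\Omega_j)\le e^{-\sqrt D}P_N(\Omega_{j+1})$. Therefore $P_N(\Omega_0)\le e^{-D}$, and the proposition follows.
\end{proof}

\section{From Blocks to Intervals -- Proof of Theorem \ref{main}}\label{sec5}

\subsection{The conditional law of a block}
For $a=NF(E)$ with $\rho(E)>0$, put $\nn(a)=N\rho(E)\ell(E)$. On the remaining null subset of $[0,N]$, put $\nn=0$.

Let $\lambda$ be a large constant, and let $n$ be a sufficiently large multiple of $3$ with $\lambda n\le\nn(a)$. Consider the window at $E$ of size $m=\lambda n$. For $1\le D\le n$, let $K_0=C\sqrt D\log^2m$ be the threshold of Proposition \ref{rigid}, and let $\Omega=\{Z\le K_0\}$.

Order the particles, let $x_k$ be the first one in $[E,\infty)$, and set $y_j=\tilde x_{k+j}-\tilde x_k$. Let $\mathcal G$ be generated by $k$ and by all particles other than $x_{k+1},\dots,x_{k+n}$. If these indices do not exist, which cannot happen on $\Omega$, let $\mathcal G$ record all particles. Call a value of the conditioning \emph{good} if $P_N(\Omega\mid\mathcal G)\ge1/2$. By Markov's inequality, this has probability at least $1-4e^{-D}$.

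\begin{lemma}\label{local}
For a good conditioning, the conditional density $p$ of $(y_1,\dots,y_n)$ is $4K_0$-regular, with a fixed $C_0$. It has the form
\begin{equation}\label{form}
p(y)\propto e^{-\mathcal R(y)}\prod_{i<j}(y_j-y_i)^\beta,\qquad\|\nabla^2\mathcal R\|\le C/m,
\end{equation}
where the product runs over the $O(m)$ particles in the window.
\end{lemma}

\begin{proof}
Put $K=4K_0$. On $\Omega$, all particles in the window satisfy $|y_j-j|\le K/2$. This gives (R2). It also shows that the frozen particles in the window satisfy this bound. In particular, the free particles stay in $(0,2n)$, which lies in the middle half of the window when $\lambda$ is large.

Comparing with a configuration in $\Omega$ that has the same frozen particles, we see that $Z\le K_0+n\le m$ always, and that $Z\le CK$ if $\|y\|\le K$. Integration by parts gives $\Lambda\le CZr^{-1/2}$, so $r\Lambda\le CZ$.

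Let $T:[-m_-,m_+]\to[-1,1]$ map the coordinate $y$ to the window coordinate. Then $m_\pm\asymp m$ and $T'\asymp1/m$, and $|T^{(j)}|\le Cm^{-j}$ for $j\le3$. For $j=1,2$, the $j$-th derivatives of $\mathsf k(u,v)=\log\frac{T(u)-T(v)}{u-v}$ are therefore $O(m^{-j})$. Let $\tilde\nu=\sum_j\delta_{y_j}-dv$ on $[-m_-,m_+]$. Changing variables in \eqref{model}, and using that $\zeta=0$ on the window, we obtain \eqref{form} with
\begin{align*}
\partial_i\mathcal R={}&\beta\log\frac{m_-+y_i}{m_+-y_i}-\beta\int\partial_1\mathsf k(y_i,v)\,d\tilde\nu(v)-\Big(1-\frac\beta2\Big)\frac{T''(y_i)}{T'(y_i)}\\
&-\beta T'(y_i)\int_{|u|>1}\frac{d\nu(u)}{T(y_i)-u}-rT'(y_i)\,(f'-h'*\nu)(x_{k+i}).
\end{align*}
Here the fourth term is written in window coordinates and the last in the original ones.

By integration by parts, every term except the first is $O((1+Z)/m)$. Differentiating once more and using $Z\le m$ gives $\partial_i^2\mathcal R=O(1/m)$ and $\partial_i\partial_j\mathcal R=O(m^{-2})$ for $i\ne j$. Hence $\|\nabla^2\mathcal R\|\le C/m$, with $C$ independent of $\lambda$.

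The frozen particles $y_{-n},\dots,y_{-1}$ contribute at least $\beta/(16n)$ times the identity to the Hessian of $-\log p$. For large $\lambda$ this dominates $\nabla^2\mathcal R$. All other pair terms are convex, so (R1) holds. We now fix $\lambda$.

Finally, let $n/4\le i\le3n/4$. The density vanishes to order $\beta$ at $y_i=y_{i\pm1}$, so $\partial_ip\in L^1(\R^n)$. If $\|y\|\le K$, then
\[
\sum_{j\text{ frozen}}\frac1{y_i-y_j}+\sum_{1\le j\le n,\,j\ne i}\frac1{i-j}=\log\frac{m_-+i}{m_+-i}+O(K/n),
\]
where the first sum runs over the window. Multiplying by $\beta$ and subtracting $\partial_i\mathcal R$ gives $|b_i|\le CK/n$. This is (R3).
\end{proof}

\subsection{The upper bound}
For an interval $I'$, define
\[
\Delta(I')=\sup_s\big|\sigma(I',\tilde x)([0,s])-|I'|G_\beta(s)\big|,\qquad\Delta^*(I')=\min\{\Delta(I'),|I'|\}.
\]
Call $I'$ \emph{admissible} if $C_*|I'|\le\nn(a')$ for some $a'\in I'$, where $C_*$ is a large constant. We claim that admissible intervals satisfy
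\begin{equation}\label{block}
\|\Delta^*(I')\|_{\psi_2}\le C\sqrt{|I'|},
\end{equation}
where $\|\Xi\|_{\psi_2}=\inf\{t>0:\E e^{\Xi^2/t^2}\le2\}$ is the sub-Gaussian norm.

This is trivial for bounded $|I'|$. Otherwise take $n=3\lceil|I'|\rceil$ and $a=\inf I'-n/3$. By Lemma \ref{scale}(1), $\nn(a)\ge\lambda n$ if $C_*$ is large. On $\Omega$, the spacings in $I'$ and the gaps $g_i$ with $i\in\Co$ agree up to $O(K_0)$ exceptions. So Lemma \ref{local} and Theorem \ref{general} give $P_N(\Delta(I')>C\sqrt{Dn})\le7e^{-D}$ for $1\le D\le n$. This proves \eqref{block}.

We also need to bound the total number of particles in $I$, including those outside $S$.

\begin{lemma}\label{count}
Let $I$ be as in Theorem \ref{main} with $|I|\ge C$, and let $1\le D\le|I|$. With probability at least $1-Ce^{-D}$,
\[
\#\{j:\tilde x_j\in I\}\le|I|+C\sqrt{D|I|}.
\]
\end{lemma}

\begin{proof}
We have to bound $\nu(\mathcal I)$ for the interval $\mathcal I=\{t:NF(t)\in I\}$. If $|I|\ge\log^4N$, use \eqref{global}. This covers case (b). Suppose now that $|I|<\log^4N$. If $I$ is admissible, then $\mathcal I$ lies in a window of size $m\asymp|I|$, and Proposition \ref{rigid} applies. This covers case (c), where $\nn\ge cN$ on $I$.

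In case (a), parts (2) and (3) of Lemma \ref{scale} give
\begin{equation}\label{ndist}
\nn(a)\ge c\dist\big(a,NF(\Sigma)\big).
\end{equation}
So a non-admissible $I$ lies within distance $C|I|$ of some $a_0\in NF(\Sigma)$. The set $\mathcal J=\{NF=a_0\}$ is a point, the closure of a gap of $S$, or a half-line. Let $e$ be an endpoint of $\mathcal J$. On each side of $e$ that belongs to $S$, take the window whose center $E$ satisfies $|NF(E)-a_0|=C|I|$ and whose radius is $r=\ell(E)\asymp|E-e|$. Its size is $m\asymp|I|$. Proposition \ref{rigid} controls $\nu$ on all intervals within distance $Cr$ of $e$. It remains to count the particles of $\mathcal J$ that are farther from its endpoints.

By \eqref{balance}, $\E_N[Y/(m+Z)]\le C$. Hence, outside an event of probability $Ce^{-D}$, we have $\Gamma\le C(\log m+D)$ and \eqref{B}, both for these windows and for the macroscopic one.

By \eqref{q}, $N\zeta(t)\ge cm|t-e|/r$ for $t\in\mathcal J$ with $r\le|t-e|\le c$. On the other hand, \eqref{conseq} gives $N\zeta(x_i)\le Cm\log\la{(x_i-e)/r}$. So $\mathcal J$ contains no particle with $Cr\le|x_i-e|\le c$.

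For the remaining particles, apply \eqref{conseq} to the macroscopic window. As $\zeta$ is analytic off $S$, they lie within distance $N^{-c}$ of the finitely many zeros of $\zeta$ in $J\setminus S$. Around each such zero, compare the means of $\psi$ on the circles of radius $N^{-c}$ and of a small fixed radius. Jensen's formula and \eqref{psi} bound the number of particles in the smaller disc by $C(\log N+D)/\log N\le C\sqrt{D|I|}$.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
We may assume that $|I|$ is large. Bisect $I$ repeatedly, and let $\mathcal W$ be the family of maximal admissible intervals that arise. They are disjoint and cover $I$ up to a null set. If $I'\in\mathcal W$ and $I'\ne I$, then its parent is not admissible, so $\nn\le2C_*|I'|$ on $I'$. Therefore
\begin{equation}\label{whitney}
\sum_{I'\in\mathcal W}\sqrt{|I'|}\le\sqrt{|I|}+C\int_I\nn(a)^{-1/2}\,da\le C\sqrt{|I|}.
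\end{equation}
The last step follows from \eqref{ndist} in case (a), and from $\nn\ge cN$ in case (c). In case (b), Lemma \ref{scale}(4) gives $\int_0^N\nn^{-1/2}=\sqrt N\int\sqrt{\rho/\ell}\le C\sqrt N$.

Let $\Xi=\sum_{I'\in\mathcal W}\Delta^*(I')$. By \eqref{block} and \eqref{whitney}, $\|\Xi\|_{\psi_2}\le C\sqrt{|I|}$. For $A=[0,s]$ and for $A=(s,\infty)$, we have
\begin{equation}\label{below}
\sigma(I',\tilde x)(A)\ge|I'|G_\beta(A)-2\Delta^*(I').
\end{equation}
Summing over $\mathcal W$ gives $\sigma(I,\tilde x)(A)\ge|I|G_\beta(A)-2\Xi$ for both sets. Let $\mathcal N$ be the total mass of $\sigma(I,\tilde x)$. Then
\[
\Delta(I)\le2\Xi+(\mathcal N-|I|)_+.
\]
With Lemma \ref{count}, this shows that $P_N(\Delta(I)>C\sqrt{D|I|})\le Ce^{-D}$ for $1\le D\le|I|$. Finally, $|\mathcal N-|I||\le\Delta(I)$, so $\K_N(I)\le\min\{1,2\Delta(I)/|I|\}$.
\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of \eqref{lower}]
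By \eqref{whitney}, some $I'\in\mathcal W$ has length at least $c|I|$. So we can choose $a$ and $n\asymp|I|$ with $[a,a+3n]\subset I$ and $\lambda n\le\nn(a)$. Let $D$ be a large constant. For a good conditioning the free particles stay in $I$, so $\mathcal N$ does not depend on $y$. With probability at least $1/2$, the conditioning is good and $\mathcal N\le2|I|$. Fix such a conditioning, and let $p$ be as in Lemma \ref{local}.

Consider the even indices $i$ with $i,i+1\in\Co$. Under $p^M$, the probability that
\[
g_i,g_{i+1}\in[2\eta,1/(2\eta)]\quad\text{and}\quad|\log(g_{i+1}/g_i)|\ge3\eta
\]
tends to one uniformly as $\eta\to0$. This follows from log-concavity and $\E\sup\pi_{i+1}\le C$. Fix a small $\eta$. By \eqref{dD}, the expected number of indices with $\delta_i>\eta$ is bounded. Hence there is an event $\mathcal E$ with $\P_p(\mathcal E)\ge1/2$, on which at least $n/20$ of our indices satisfy
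\[
g_i,g_{i+1}\in[\eta,1/\eta],\qquad|g_{i+1}-g_i|\ge\eta^2.
\]

Let $\chi$ be a smooth cutoff, equal to one on $[\eta,1/\eta]$ and supported in $[\eta/2,2/\eta]$. Put $\xi_i=\chi(g_i)\chi(g_{i+1})(g_{i+1}-g_i)$ for our even indices, and $\xi_i=0$ for all others. For small $\theta>0$, the map $\Psi(y)=y+\theta\xi(y)$ is a diffeomorphism of the configuration space. It moves the two gaps of each pair toward their mean. By strict convexity of $e^{-s}$, on $\mathcal E$ it decreases $\int e^{-s}\,d\sigma(I,\tilde x)(s)$ by at least $c\theta n$.

Let $\mathcal A$ be the event $\{\K_N(I)>t\}$. If neither $y$ nor $\Psi(y)$ lies in $\mathcal A$, the same integral changes by at most $2t\mathcal N\le4t|I|$. Take $\theta=Ct$ with $C$ large. Then on $\mathcal E$, either $y$ or $\Psi(y)$ lies in $\mathcal A$. So $\mathcal A$ has probability at least $1/4$ under $p$ or under its image $\bar p$ by $\Psi$.

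It remains to bound
\[
H(\bar p\mid p)=\E_p\big[\log p(y)-\log p(\Psi(y))-\log\det\nabla\Psi(y)\big].
\]
The term of first order in $\theta$ vanishes by integration by parts. Along the segment from $y$ to $\Psi(y)$, every moving particle stays at distance at least $\eta/2$ from all others. Hence $\sum_{i\ne j}\xi_i^2(y_i-y_j)^{-2}\le C$ along this segment, for each of the $O(n)$ particles $j$ in the window. By \eqref{form} and Taylor's formula, $H(\bar p\mid p)\le C\theta^2n$.

The entropy inequality $\P_{\bar p}(\mathcal A)\log(1/\P_p(\mathcal A))\le H(\bar p\mid p)+\log2$ now gives $\P_p(\mathcal A)\ge ce^{-C|I|t^2}$ in both cases. Averaging over the conditioning proves \eqref{lower}.
\end{proof}

\section{Empirical Unfolding -- Proof of Theorem \ref{data}}\label{sec6}

\begin{proof}[Proof for $\omega\ge0$]
Here (GA)$_2$ holds. We use the family $\mathcal W$ and the variable $\Xi$ for $I=[0,N]$, with $d=3$. Let $1\le D\le N$. By \eqref{global} and Lemma \ref{scale}(1), with probability at least $1-2e^{-D}$,
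\[
\Big|\frac{\hat F'(t)}{\rho(t)}-1\Big|\le C\eta(t),\qquad\eta(t):=\frac{\sqrt D\log^2N}{Nb\rho(t)}+\frac{b^2}{\ell(t)^2},
\]
for almost every $t$ with $\rho(t)>0$ and $\ell(t)\ge b$.

On the preimage $\mathcal I'$ of an interval $I'\in\mathcal W$, the function $\eta$ varies by a bounded factor. If it is small there, passing from $\tilde x$ to $\hat x$ multiplies each spacing in $I'$ by $1+O(\eta)$. Let $A=[0,s]$ or $A=(s,\infty)$. By \eqref{below} and \eqref{loglip}, the number of these new spacings that lie in $A$ is at least
\[
|I'|G_\beta(A)-2\Delta^*(I')-CN\int_{\mathcal I'}\min(1,\eta)\,\rho.
\]
If $\eta$ is not small on $\mathcal I'$, this bound is trivial. By Lemma \ref{scale}(4) and the choice of $b$,
\[
N\int\min(1,\eta)\,\rho\le C\sqrt D\,b^{-1}\log^2N+CNb^{4/3}\le C\sqrt{DN}.
\]
Sum over $\mathcal W$, and use that there are $N-1$ spacings in total. With probability at least $1-Ce^{-D}$, the Kolmogorov distance is then at most $C\sqrt{D/N}$. This proves the theorem for $\omega\ge0$.
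\end{proof}

The constants in this proof depend on $Q$ only through three things: an interval $J_0$ containing a fixed neighborhood of $S$, the $C^5(J_0)$ norm of $Q$, and \eqref{confine}. For each $C_2$, they can therefore be chosen uniformly over all fields $Q-\phi$ with
\begin{equation}\label{family}
\|\phi\|_{C^5[k,k+1]}\le C_2\log\la k,\qquad k\in\mathbb Z.
\end{equation}
Indeed, the minimal energies of these fields are bounded, and hence so are $\int\log\la u\,d\mu(u)$ and $c_V$. Thus $\zeta\ge Q/\beta-C\log\la t$ holds uniformly. This bounds $S$ and gives \eqref{confine}.

\begin{proof}[Proof for general $\omega$]
Write $h=h^+-h^-$ according to the Jordan decomposition of $\omega$. Let $\mathsf g$ be a centered stationary Gaussian process with covariance function $h^-$. By (GA)$_1$ its paths are locally in the Sobolev space $H^6$, and hence in $C^5$. As in \cite{GV}, we use the identity
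\[
\E\exp\Big(\sum_j\mathsf g(x_j)\Big)=\exp\Big(\frac12\sum_{i,j}h^-(x_i-x_j)\Big).
\]
It exhibits $P_N$ as the first marginal of a joint law of $(x,\mathsf g)$ with two properties. Given $\mathsf g$, the vector $x$ has the law \eqref{model} with interaction $h^+$ and field $Q-\mathsf g/N$. Given $x$, the process $\mathsf g-\sum_jh^-(\cdot-x_j)$ has the original Gaussian law, by the Cameron--Martin formula.

The function $N^{-1}\sum_jh^-(\cdot-x_j)$ is bounded in $C^5(\R)$. By Fernique's theorem, stationarity and a union bound over $k$, the function $\phi=\mathsf g/N$ therefore satisfies \eqref{family}, with a fixed $C_2$, with probability at least $1-Ce^{-cN^2}$. On this event we apply the first part conditionally on $\mathsf g$. This is legitimate because the points $\hat x_j$ are defined without reference to the field. Only $t\le1$ matters, so the exceptional probability is absorbed into $Ce^{-cNt^2}$.
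\end{proof}

\begin{thebibliography}{KMS15}
\bibitem[Ame21]{Ame} Y. Ameur. A localization theorem for the planar Coulomb gas in an external field. \emph{Electron. J. Probab.} 26, 2021.
\bibitem[Ass26]{Ass} T. Assiotis. Uniqueness for DLR equations of $\mathsf{Sine}_\beta$. arXiv:2609.06832.
\bibitem[BFG15]{BFG} F. Bekerman, A. Figalli and A. Guionnet. Transport maps for $\beta$-matrix models and universality. \emph{Comm. Math. Phys.} 338, 2015.
\bibitem[BL00]{BL} S. G. Bobkov and M. Ledoux. From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities. \emph{Geom. Funct. Anal.} 10, 2000.
\bibitem[BEY14]{BEY} P. Bourgade, L. Erd\H os and H.-T. Yau. Universality of general $\beta$-ensembles. \emph{Duke Math. J.} 163, 2014.
\bibitem[BH26]{BH} P. Bourgade and J. Huang. Loop equations characterize random matrix statistics. arXiv:2607.07617.
\bibitem[BMP22]{BMP} P. Bourgade, K. Mody and M. Pain. Optimal local law and central limit theorem for $\beta$-ensembles. \emph{Comm. Math. Phys.} 390, 2022.
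\bibitem[CL26]{CL} S. Chabredier and T. Lebl\'e. DLR variational principle for the one-dimensional log-gas and another proof of existence of $\mathrm{Sine}_\beta$. arXiv:2611.19271.
\bibitem[DKM98]{DKM} P. Deift, T. Kriecherbauer and K. T.-R. McLaughlin. New results on the equilibrium measure for logarithmic potentials in the presence of an external field. \emph{J. Approx. Theory} 95, 1998.
\bibitem[EHL21]{EHL} M. Erbar, M. Huesmann and T. Lebl\'e. The one-dimensional log-gas free energy has a unique minimizer. \emph{Comm. Pure Appl. Math.} 74, 2021.
\bibitem[EY15]{EY} L. Erd\H os and H.-T. Yau. Gap universality of generalized Wigner and $\beta$-ensembles. \emph{J. Eur. Math. Soc.} 17, 2015.
\bibitem[GV14]{GV} F. G\"otze and M. Venker. Local universality of repulsive particle systems and random matrices. \emph{Ann. Probab.} 42, 2014.
\bibitem[Joh26]{Joh} S. G. G. Johnston. Log-concavity and concentration bounds for $\beta$-ensemble gaps. arXiv:2601.04869.
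\bibitem[KS99]{KS} N. M. Katz and P. Sarnak. \emph{Random Matrices, Frobenius Eigenvalues, and Monodromy}. American Mathematical Society, 1999.
\bibitem[KS13]{KrS} T. Kriecherbauer and K. Schubert. Spacings: an example for universality in random matrix theory. In \emph{Random Matrices and Iterated Random Functions}. Springer, 2013.
\bibitem[KMS15]{KMS} T. Kuusi, G. Mingione and Y. Sire. Nonlocal self-improving properties. \emph{Anal. PDE} 8, 2015.
\bibitem[LV07]{LV} L. Lov\'asz and S. Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30, 2007.
\bibitem[ST97]{ST} E. B. Saff and V. Totik. \emph{Logarithmic Potentials with External Fields}. Springer, 1997.
\bibitem[Sch15]{Sch} K. Schubert. Spacings in orthogonal and symplectic random matrix ensembles. \emph{Constr. Approx.}, 2015. arXiv:1501.05637.
\bibitem[SV15]{SV} K. Schubert and M. Venker. Empirical spacings of unfolded eigenvalues. arXiv:1505.07664.
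\bibitem[Shc14]{Shc} M. Shcherbina. Change of variables as a method to study general $\beta$-models: bulk universality. \emph{J. Math. Phys.} 55, 2014.
\bibitem[Sos98]{Sos} A. Soshnikov. Level spacings distribution for large random matrices: Gaussian fluctuations. \emph{Ann. of Math.} 148, 1998.
\bibitem[Tho22]{Tho} E. Thoma. Overcrowding and separation estimates for the Coulomb gas. arXiv:2210.05902.
\end{thebibliography}
\end{document}
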